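\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\bP{\mathbb P}\def\bL{\mathbb L}\def\bT{\mathbf T}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\M{\mathfrak M}
\def\vir{\mathrm{vir}}\def\ev{\mathrm{ev}}\def\ch{\mathrm{ch}}
\def\Td{\mathrm{Td}}\def\Res{\mathrm{Res}}\def\lra{\longrightarrow}
\def\pf{\noindent{\em Proof.} }\def\QED{\hfill$\Box$\medskip}

\begin{document}

\title{Higher Genus Integrality for Calabi-Yau $5$-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Calabi-Yau $5$-fold has Gromov-Witten classes in every genus once it moves in a family or carries a torus action. M-theory predicts that their sum over the genus is a Chern character. For a prime $p=2h+1\ge5$ and $g<h$, we show that the genus $g+h$ class has the same pole at $p$ as the $\hat A$-class of the genus $g$ moduli space. The result holds for every Calabi-Yau $5$-fold, provided $p$ exceeds the multiplicities of the curves.

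There are two consequences. For families, the predicted integrality in $K$-theory holds at all such primes $p\ge G+2$, where $G$ is the largest genus that can contribute. For arbitrary torus actions, the invariants satisfy Kummer congruences predicted by the conjecture of Brini and Schuler. The smaller primes, and hence the full conjecture, are not treated.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

Gromov-Witten invariants are rational numbers, and much of their enumerative meaning lies in their denominators. For Calabi-Yau $3$-folds, the denominators are described by the formula of Gopakumar and Vafa \cite{GV}, whose integrality was proven in \cite{IP}. The corresponding conjecture for $4$-folds was made in \cite{KlP} and proven in \cite{KT}.

For a compact Calabi-Yau $5$-fold, only genus $0$ and genus $1$ invariants can be nonzero. Pandharipande and Zinger \cite{PZ} showed that an ideal family $M$ of embedded rational curves contributes
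\begin{equation}\label{PZ_e}
\frac1{24}\int_M\big(2c_2(M)-c_1^2(M)\big)
\end{equation}
to the genus $1$ invariant of the same degree. The number \eqref{PZ_e} is the $\hat A$-genus of the surface~$M$.

All genera appear when a torus acts. Brini and Schuler \cite{BS} proposed that the sum of the equivariant invariants over the genus is governed by the $\hat A$-genus of a moduli space of membranes, as envisioned in \cite{NO}. The numerical form of the proposal is Conjecture~A of \cite{Sch}. It states that the sum is a rational function of the exponentials of the torus weights, with coefficients in $\Z[\frac12]$ once multiple covers are removed.

Schuler \cite{Sch} proves the conjecture, for suitable curve classes, when there are finitely many orbits of dimension at most $1$ and two opposite tangent weights at every fixed point. Giacchetto, Pandharipande, and Schuler \cite{GPS} conjecture closed formulas for certain reduced curves and prove them in two limits of the weights. These arguments all use the special weights to pass from five Hodge classes to three.

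Our method needs no torus. We compute the pole of a Gromov-Witten class at a prime $p$ from the stable maps with an automorphism of order $p$. In dimension $5$, the answer is again an $\hat A$-class.

\subsection{Higher genus invariants}\label{main_subs}

Let $B$ be a nonsingular quasi-projective variety over $\C$. Let
$$X\lra B$$
be a smooth quasi-projective morphism of relative dimension $5$ whose relative tangent bundle $T$ has trivial determinant. Fix a nonzero class $\beta$ of curves in the fibers, and let
$$M_g=\overline M_g(X/B,\beta)$$
be the moduli space of unmarked stable maps with connected domains. Its virtual class has dimension $\dim B+2-2g$. We write $T^{\vir}$ for its virtual tangent bundle relative to~$B$.

To compare different genera, we fix proper morphisms
$$c:(M_g)_{\rm red}\lra Y,\qquad g\ge0,$$
to one quasi-projective scheme $Y$, such that the image of $f:C\to X$ depends only on the cycle $f_*[C]$. A Chow variety will always do. If the spaces $M_g$ are proper over $B$, we may take $Y=B$. Denote by
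$$\bar A(Y)\subset A_*(Y)\otimes\Q$$
the image of $A_*(Y)\otimes\Z_{(p)}$. Its elements will be called {\em $p$-integral}.

A prime $p\ge5$ is {\em admissible} if no cycle $f_*[C]$ of class $\beta$ has a component of multiplicity $p$ or more. Every prime $p\ge5$ exceeding the degree of $\beta$ is admissible. If all curves of class $\beta$ are reduced, every prime $p\ge5$ is admissible.

Let $\hat A_d$ be the part of complex degree $d$ of the multiplicative class defined by $(x/2)/\sinh(x/2)$.

\begin{thm}\label{main_thm}
Let $p=2h+1$ be an admissible prime, and let $0\le g<h$. Then the classes
$$c_*[M_g]^{\vir}\qquad\hbox{and}\qquad
c_*[M_{g+h}]^{\vir}-c_*\Big(\hat A_{p-1}(T^{\vir})\cap[M_g]^{\vir}\Big)$$
are $p$-integral.
\end{thm}

No genericity is assumed. The curves may have arbitrary singularities, and the moduli spaces may be obstructed. The term \eqref{PZ_e} is formally the case $p=3$, $g=0$.

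Let $s_d=d!\,\ch_d$ be the $d$th power sum of the Chern roots, and let $B_m$ be the Bernoulli numbers, with $B_1=-\frac12$. By the von Staudt-Clausen theorem, $B_m\in\Z_{(p)}$ for $m<p-1$ and $pB_{p-1}\equiv-1\bmod p$. Since
$$\log\hat A=-\sum_{m\ge2}\frac{B_m}{m\cdot m!}\,s_m\,,\qquad \Td=e^{c_1/2}\hat A\,,$$
we have
\begin{equation}\label{Ahat_e}
\hat A_{p-1}\equiv\Td_{p-1}\equiv\frac{s_{p-1}}p \mod \Z_{(p)}[c_1,c_2,\ldots]\,.
\end{equation}
Any of these three classes may be used in Theorem~\ref{main_thm}.

\subsection{BPS states}

Suppose the spaces $M_g$ are proper over $B$. Let
$$N_{g,\beta}\in A^{2g-2}(B)\otimes\Q$$
be the push-forward of the virtual class. It vanishes unless
$$g\le G=\Big\lfloor\frac{\dim B}2\Big\rfloor+1\,.$$
The natural analogue for families of the conjecture in \cite{Sch} is
\begin{equation}\label{cnj_e}
\sum_{g\ge0}N_{g,\beta}=\sum_{k\beta'=\beta}\frac1k\,\ch\big(\Psi^k\Omega_{\beta'}\big),
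\qquad \Omega_{\beta'}\in K(B)\otimes\Z[\tfrac12],
\end{equation}
where $\Psi^k$ is the Adams operation. If $p$ is admissible, only $k<p$ can occur in \eqref{cnj_e}. The prediction at $p$ is then simply that the left side is a Chern character.

\begin{thm}\label{family_thm}
If $p$ is admissible and $p\ge G+2$, then
$$\sum_{g\ge0}N_{g,\beta}\ \in\ \ch\big(K(B)\otimes\Z_{(p)}\big).$$
\end{thm}

The classes $N_{g,\beta}$ can have poles at primes as large as $2G+1$. Theorem~\ref{family_thm} accounts for the admissible primes in the upper half of this range.

Now let $X$ be a single quasi-projective Calabi-Yau $5$-fold with an action of a torus $\bT$ fixing the holomorphic $5$-form. Assume the fixed loci $M_g^{\bT}$ are proper. Localization \cite{GrP} defines rational functions
$$F_g=\int_{[M_g]^{\vir}}1\ \in\ \Q(\epsilon_1,\ldots,\epsilon_r)$$
of degree $2g-2$, where $\epsilon_1,\ldots,\epsilon_r$ is a basis of the characters of $\bT$. Let $R_p$ be the local ring of $\Z[\epsilon_1,\ldots,\epsilon_r]$ at the prime ideal $(p)$. Let
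$$D=\sum_{i=1}^r\epsilon_i^p\,\frac{\partial}{\partial\epsilon_i}\,,$$
which modulo $p$ is the first Steenrod power.

\begin{thm}\label{torus_thm}
For all but finitely many primes $p=2h+1$ and all $0\le g<h$, the functions $F_g$ and $pF_{g+h}$ lie in $R_p$ and satisfy
\begin{equation}\label{kummer_e}
p\,F_{g+h}\equiv-DF_g\mod pR_p\,.
\end{equation}
\end{thm}

The fixed loci in $X$ and the families of invariant curves may have any dimension. The congruence \eqref{kummer_e} is the one satisfied by the terms of an exponential: for a character $w$ and $0\le m<p$,
$$p\,\frac{w^{m+p-1}}{(m+p-1)!}\equiv-D\,\frac{w^m}{m!}\mod p\,.$$

\subsection{Examples}

The first case of Theorem~\ref{main_thm} is $p=5$, $g=0$. For a projective family over a projective surface, it states
$$\int_{[M_2]^{\vir}}1\ \equiv\ \frac15\int_{[M_0]^{\vir}}s_4(T^{\vir})\mod\Z_{(5)}$$
whenever $5$ is admissible. This is a genus $2$ counterpart of \eqref{PZ_e}.

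As a check, let $X=V\times\C^2$, where $V$ is a Calabi-Yau $3$-fold and $\C^*$ acts on $\C^2$ with weights $\pm\epsilon$. By Mumford's relation, $F_g=(-\epsilon^2)^{g-1}N_g(V)$. Then \eqref{kummer_e} becomes
$$(-1)^h\,p\,N_{g+h}(V)\equiv(2-2g)\,N_g(V)\mod p\,.$$
The degree $1$ invariants of $\cO(-1)\oplus\cO(-1)\to\bP^1$ in genus $0,\ldots,5$ are
$$1,\quad\frac1{12},\quad\frac1{240},\quad\frac1{6048},\quad\frac1{172800},\quad\frac1{5322240}\,.$$
They satisfy the two congruences for $p=5$ and the three for $p=7$.

In general, $DF_g$ and $(2g-2)F_g$ take the same values at points with coordinates in $\F_p$. Hence, if $F_g\ne0$ for a single $g\neq1$, then $F_{g+(p-1)/2}\ne0$ for every sufficiently large prime~$p$.

\subsection{Smaller primes and higher dimensions}

Our results fall short of \eqref{cnj_e} and of Conjecture~A of \cite{Sch}. We do not prove rationality, and we say nothing about a prime $p$ in genus $p-1$ or higher. Starting in genus $p-1$, the contracted components with an automorphism of order $p$ have moduli, and several can occur at once.

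Below that genus, the pole at $p$ is a sum over the $p-2$ cyclic covers of $\bP^1$ of degree $p$ with three branch points. The Calabi-Yau condition makes the summand, apart from elementary terms, a homogeneous polynomial in the branching data. In dimension $5$, its degree is $p-1$, and the sum collapses to three boundary terms. In odd dimension $n\ge7$, the degree is $(n-3)(p-1)/2$, and this argument does not apply.

Several ingredients have precedents. The connection between denominators of Chern characters and Steenrod powers is due to Adams \cite{Ad}. Denominators of intersection numbers on $\overline M_{g,n}$ are studied in \cite{LX,Ho}. Bernoulli congruences for cyclic actions on curves, as in Lemma~\ref{weights_lmm}, are used in \cite{AK} to study the Morita-Mumford classes. Proposition~\ref{res_prp} is a version for stable maps of the classical fixed point formulas modulo~$p$. A different, genus $0$, relation between Steenrod operations and BPS counts appears in \cite{BLP}.

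\section{Stable maps with automorphisms}\label{aut_sec}

Throughout Sections \ref{aut_sec} and \ref{ghost_sec}, we fix an admissible prime $p=2h+1$ and a genus $g<h$. In particular, $g+h\le p-2$.

\subsection{Chow groups}

We use the integral Chow groups of stacks defined in \cite{EG,Kr}, tensored with $\Z_{(p)}$. Gysin maps and virtual classes are defined in these groups \cite{Kr}. The groups retain the torsion due to automorphisms. For example,
$$A_*(B\mu_p\times M)=A_*(M)[t]\big/(pt),$$
where $t$ is the first Chern class of the standard character. Push-forward from a stack to a scheme requires rational coefficients.

\begin{lmm}\label{tame_lmm}
Let $U$ be a separated Deligne-Mumford quotient stack of finite type whose automorphism groups have order prime to $p$. Then $A_*(U)$ is generated by the classes of integral closed substacks.
\end{lmm}

\pf By excision and Noetherian induction, we may assume $U$ is integral and shrink it at will. So let $U$ be a gerbe over a variety with function field $K$. The generic fiber is given by an extension of ${\rm Gal}(\bar K/K)$ by a finite group of order prime to $p$. The extension splits over a Sylow pro-$p$ subgroup, so the gerbe has a point over a finite extension of $K$ of degree prime to $p$. After shrinking, $U$ has a finite \'etale cover by a scheme, of degree prime to $p$. Push-forward from the cover is surjective.
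\QED

If $W$ is an integral substack whose generic automorphism group has order prime to $p$, then $c_*[W]$ is $p$-integral. Hence, every class on a stack as in Lemma~\ref{tame_lmm} has $p$-integral push-forward under a proper map to~$Y$.

\subsection{Ghost components}

Let $\bL\subset\bP^2(\F_p)$ be the line $a_1+a_2+a_3=0$, and let $\bL^\circ\subset\bL$ be the set of $p-2$ points with $a_1a_2a_3\ne0$. We fix a representative $a=(a_1,a_2,a_3)$ of each point of $\bL^\circ$. Denote by $\Gamma_a$ the nonsingular projective model of
$$y^p=x^{a_1}(x-1)^{a_2},$$
with $\mu_p$ acting by $(x,y)\mapsto(x,\zeta y)$. The curve $\Gamma_a$ has genus $h$. The fixed points $P_1,P_2,P_3$ lie over $0,1,\infty$, and the tangent line at $P_i$ has weight $1/a_i\in\F_p$.

Conversely, consider a nonsingular curve with a group of automorphisms of order $p$, rational quotient, and three ordered fixed points. It is isomorphic to $\Gamma_a$ for a unique $a\in\bL^\circ$, and the isomorphism is unique up to $\mu_p$.

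\begin{lmm}\label{aut_lmm}
Let $f:C\to X$ be a stable map of class $\beta$ and genus at most $p-2$ with an automorphism $\sigma$ of order $p$. Then $f$ contracts a component of $C$ whose normalization is one of the curves $\Gamma_a$. The automorphism $\sigma$ acts on $\Gamma_a$ as a generator of $\mu_p$, fixes its special points, and acts trivially on all other components. Moreover, $\sigma$ generates the only subgroup of order $p$ in ${\rm Aut}(f)$.
\end{lmm}

\pf Since $p$ is admissible, $\sigma$ preserves every non-contracted component and acts trivially on it. There are fewer than $p$ components of positive geometric genus, so each is preserved.

Consider the action on the dual graph. No edge is reversed, since $p$ is odd. The first rational homology has dimension less than $p-1$, so $\sigma$ acts trivially on it. By the Lefschetz formula, the graph and its fixed subgraph have the same Euler characteristic. The number $v$ of moved vertices therefore equals the number of moved edges. A moved vertex is a contracted rational component, so it has at least three half-edges, all of which are moved. Thus $2v\ge3v$, and $v=0$.

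Let $\Gamma$ be the normalization of a component on which $\sigma$ acts nontrivially. It is contracted and has at least one special point, and all its special points are fixed. If there are $r$ fixed points and the quotient has genus $\gamma$, the genus of $\Gamma$ is
$$p\gamma+(r-2)h\,.$$
A cyclic cover cannot have exactly one branch point, so $r\ge2$. The genus bound now forces $\gamma=0$ and $r\le3$. Stability excludes $r=2$. Hence $\Gamma$ is one of the curves $\Gamma_a$.

Since $2h>p-2$, no other component has geometric genus $h$. So every automorphism of order $p$ acts only on $\Gamma$ and fixes its special points. The stabilizer of a point of $\Gamma$ is cyclic, which proves the last claim.
\QED

In particular, the automorphism groups of $M_g$ have order prime to $p$. By Lemma~\ref{tame_lmm}, $c_*[M_g]^{\vir}$ is $p$-integral.

\subsection{Strata}

The curve $\Gamma_a$ can be attached to the rest $C'$ of the domain in four ways, up to a permutation of the points $P_i$:
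\begin{enumerate}
\item[(1)] at $P_1$,
\item[(2)] at $P_1$ and $P_2$,
\item[(3)] at $P_1$, $P_2$, and $P_3$,
\item[(4)] at $P_1$, with $P_2$ and $P_3$ glued to each other.
\end{enumerate}
For each type $k\in\{1,2,3,4\}$, let $\Sigma_k$ be the group of permutations of the points $P_i$ preserving the description. The orders are $2,2,6,2$, all prime to~$p$.

Let $\M_k'$ be the stack of marked prestable curves $C'$, possibly disconnected, which yield a connected curve of genus $g+h$ after the gluing of type~$k$. Let $M_k'$ be the stack of stable maps of class $\beta$ from such curves which send all markings to a single point of $X$. We denote the evaluation at that point by $\ev$. Thus,
$$\pi:M_1'\lra M_g$$
is the universal curve, and gluing the two markings,
$$j:M_2'\lra M_g\,,$$
presents $M_2'$ as the space of nodes with ordered branches.

Attaching a contracted copy of $\Gamma_a$ defines a finite unramified morphism
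$$\iota:B\mu_p\times M_k'\lra M_{g+h}\,.$$
The group $\Sigma_k$ acts on
$$Z_k=\bigsqcup_{a\in\bL^\circ}B\mu_p\times M_k'$$
by relabeling. It permutes the components and the markings, and rescales $t$ by units. By Lemma~\ref{aut_lmm}, the morphism $[Z_k/\Sigma_k]\to M_{g+h}$ is fully faithful on $\C$-points, so it is a closed immersion. The four images are disjoint, and their union is the locus where $p$ divides the order of the automorphism group. The last claim of the lemma also shows that the automorphism groups of $M_k'$ have order prime to~$p$.

The gluing morphism $B\mu_p\times\M_k'\to\M_{g+h}$ to the stack of prestable curves is a representable unramified morphism of smooth stacks. Its normal bundle is
\begin{equation}\label{normal_e}
\mathcal N=H^1\big(\Gamma_a,T_{\Gamma_a}(-S)\big)\oplus\bigoplus_{\rm nodes}\mathcal L\,,
\end{equation}
where $S\subset\{P_1,P_2,P_3\}$ is the set of special points and $\mathcal L$ runs over the smoothing lines of the nodes on $\Gamma_a$. The first Chern class of $\mathcal L$ is
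$$\frac t{a_i}-\psi_i\quad\hbox{if $P_i$ is attached to $C'$},\qquad\quad
\frac t{a_2}+\frac t{a_3}=-\frac{a_1}{a_2a_3}\,t\quad\hbox{if $P_2$ is glued to $P_3$}.$$
Here, $\psi_i$ is the cotangent class of $C'$ at the $i$th marking. The first summand of \eqref{normal_e} has no invariants, because the cover $\Gamma_a\to\bP^1$ is rigid. Hence all weights of $\mathcal N$ are nonzero.

The stack $B\mu_p\times M_k'$ is the open and closed substack of
$$M_{g+h}\times_{\M_{g+h}}(B\mu_p\times\M_k')$$
on which $\Gamma_a$ is contracted. There is therefore a refined Gysin map $\iota^!$. By base change \cite{BF,Kr}, the class $\iota^![M_{g+h}]^{\vir}$ is the virtual class defined by the restricted obstruction theory $R\pi_*f^*T$. By the normalization sequence, the moving part of this complex is $H^1(\Gamma_a,\cO)\otimes\ev^*T$, placed in degree~$1$. Thus,
\begin{equation}\label{split_e}
\iota^![M_{g+h}]^{\vir}=e\big(H^1(\Gamma_a,\cO)\otimes\ev^*T\big)\cap[M_k']^{\vir},
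\end{equation}
where $[M_k']^{\vir}$ is defined by the fixed part. For $k=1$ and $k=2$, it is the usual virtual class of the universal curve and of the space of nodes, respectively.

\subsection{The residue formula}

Modulo $p$, the class $e(\mathcal N)$ is a polynomial in $t$ with unit leading coefficient. We invert it as a series in $t^{-1}$. For $\alpha\in A_d(M_{g+h})$, define
$$\Res_{k,a}(\alpha)=\hbox{coefficient of $t^0$ in }\ \frac{\iota^!\alpha}{e(\mathcal N)}
\ \ \in\ A_d(M_k')\big/p\,.$$
We also write $c$ for the induced map from $M_k'$ to $Y$. By Lemma~\ref{tame_lmm}, $c_*\Res_{k,a}(\alpha)$ is a well-defined element of $\bar A(Y)/p\bar A(Y)$.

\begin{prp}\label{res_prp}
For every $\alpha\in A_d(M_{g+h})$, the class $p\,c_*\alpha$ is $p$-integral, and
$$p\,c_*\alpha\ \equiv\ \sum_{k=1}^4\frac1{|\Sigma_k|}\sum_{a\in\bL^\circ}c_*\Res_{k,a}(\alpha)\mod p\bar A(Y)\,.$$
\end{prp}

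\pf Since $|\Sigma_k|$ is prime to $p$, the group $A_*(Z_k)$ surjects onto $A_*([Z_k/\Sigma_k])$. By excision and Lemma~\ref{tame_lmm}, it is enough to treat two cases.
\medskip

\noindent{\it Case 1: $\alpha=[W]$, where $W$ is integral and is not contained in the image of any $Z_k$.} The class $c_*\alpha$ is $p$-integral, so the left side is zero. The class $\iota^!\alpha$ is supported on $B\mu_p\times W'$ for a closed substack $W'\subset M_k'$ of dimension less than $d$. The residue therefore comes from $A_d(W')/p=0$.
\medskip

\noindent{\it Case 2: $\alpha=\iota_*\alpha'$ with $\alpha'\in A_d(Z_k)$.} Write $\alpha'=\sum_{i\ge0}t^i\alpha_i'$. The terms with $i>0$ are torsion, and $B\mu_p$ has degree $1/p$. So the left side is $c_*\alpha_0'$. The residues of the other three types vanish, since the strata are disjoint. On $Z_k$, the self-intersection formula gives
$$\iota^!\iota_*\alpha'=e(\mathcal N)\cap\sum_{\sigma\in\Sigma_k}\sigma_*\alpha'.$$
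Each $\sigma$ preserves the degree in $t$ and commutes with $c$. So the right side is also $c_*\alpha_0'$.
\QED

\section{Ghost contributions}\label{ghost_sec}

\subsection{Overview}

We now evaluate the residues of the virtual class. Let $x_1,\ldots,x_5$ be the Chern roots of $\ev^*T$, and write $s_d$ for $s_d(\ev^*T)$. For odd $d$ with $3\le d\le p$, let
$$u_d=\frac{x_1^d+\ldots+x_5^d}d\,,\qquad v_d=\frac{a_1^d+a_2^d+a_3^d}d\,.$$
The sum of the $x_i$ is zero, and $s_p-s_1^p$ is $p$ times an integral symmetric polynomial. So each $u_d$, including $u_p$, is a polynomial in $c_2(T),\ldots,c_5(T)$ with coefficients in $\Z_{(p)}$.

For the same reason, each $v_d$ is a polynomial over $\Z_{(p)}$ on the plane $a_1+a_2+a_3=0$. Since $d$ is odd, $v_d$ is divisible by $a_1a_2a_3$. Setting $a=(1,-1-a_3,a_3)$, we find
\begin{equation}\label{vd_e}
\frac{v_d}{a_3}\Big|_{a=(1,-1,0)}=-1\,.
\end{equation}

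Define classes on $M_1'$ and $M_2'$ by
\begin{align*}
\Theta_1&=\psi^p-\frac12\,s_{p-1}\psi+\sum_{d=3,5,\ldots,p}B_{p-d}\,u_d\,\psi^{p-d},\\
\Theta_2&=-(\psi_1+\psi_2)^{p-2}+\sum_{d=3,5,\ldots,p-2}B_{p-d}\,u_d\,
\frac{\psi_1^{p-1-d}+\psi_2^{p-1-d}}{\psi_1+\psi_2}\,,
\end{align*}
where $\psi=\psi_1$ on $M_1'$. Their coefficients lie in $\Z_{(p)}$.

\begin{prp}\label{ghost_prp}
Modulo $p$,
$$\sum_{a\in\bL^\circ}\Res_{k,a}\big([M_{g+h}]^{\vir}\big)=
\begin{cases}
2\,\Theta_1\cap[M_1']^{\vir},&\hbox{if}~k=1;\\
\Theta_2\cap[M_2']^{\vir},&\hbox{if}~k=2;\\
0,&\hbox{if}~k=3,4.
\end{cases}$$
\end{prp}

The proposition is proven in Sections \ref{prelim_subs} and \ref{strata_subs}. In Section~\ref{GRR_subs}, we find the same two classes in the Chern character of $T^{\vir}$.

\subsection{Preliminaries}\label{prelim_subs}

For $b\in\F_p$, let $\langle b\rangle\in\{0,\ldots,p-1\}$ be its least residue. For $\chi\in\F_p^*$, the sum $\sum_i\langle a_i\chi\rangle$ is either $p$ or $2p$. Let $\Phi_a$ be the set of $\chi$ for which it is~$p$. Then
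\begin{equation}\label{half_e}
\F_p^*=\Phi_a\sqcup(-\Phi_a)\,.
\end{equation}

\begin{lmm}\label{weights_lmm}
The weights of $H^1(\Gamma_a,\cO)$ are the elements of $\Phi_a$, each occurring once. The weights of $H^1(\Gamma_a,T_{\Gamma_a}(-P_1-P_2-P_3))$ are the elements of $\Phi_a$ together with all elements of $\F_p^*$. For $2\le d\le p$,
$$\sum_{\chi\in\Phi_a}\chi^{-d}=
\begin{cases}
B_{p-d}\,v_d(a),&\hbox{if $d$ is odd};\\
0,&\hbox{if $d$ is even and $d<p-1$};\\
-\frac12,&\hbox{if}~d=p-1.
\end{cases}$$
\end{lmm}

\pf A local coordinate at $P_i$ has weight $-1/a_i$. The weight $\chi$ part of the push-forward of $\cO$ to $\bP^1$ is therefore a line bundle of degree
$$-\frac1p\sum_{i=1}^3\langle-a_i\chi\rangle\,.$$
The degree is $-2$ for $\chi\in\Phi_a$, is $-1$ for $\chi\in-\Phi_a$, and is $0$ for $\chi=0$. The bundle $T_{\Gamma_a}(-P_1-P_2-P_3)$ is the pull-back of $\cO_{\bP^1}(-1)$. The first two claims follow.

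For even $d$, the power sum is computed by \eqref{half_e}. Let $d$ be odd, and let $\omega:\F_p^*\to\Z_p^*$ be the Teichm\"uller character. The indicator function of $\Phi_a$ is $2-\frac1p\sum_i\langle a_i\chi\rangle$. Thus,
$$\sum_{\chi\in\Phi_a}\omega(\chi)^{-d}=-b_d\sum_{i=1}^3\omega(a_i)^d,
\qquad\hbox{where}\quad b_d=\frac1p\sum_{n=1}^{p-1}n\,\omega(n)^{-d}.$$
If $d\le p-2$, the classical congruence \cite[Corollary 5.15]{Wa} gives $b_d\equiv B_{p-d}/(p-d)\bmod p$, and the claim follows. If $d=p$, then $pb_p\equiv-1\bmod p$. Lifting the $a_i$ to integers with sum zero, we have
$$\sum_i\omega(a_i)^p\equiv\sum_ia_i^p=p\,v_p(a)\mod p^2.$$
The power sum is then $v_p(a)=B_0\,v_p(a)$.
\QED

By \eqref{half_e} and Wilson's theorem, the square of $\prod_{\chi\in\Phi_a}\chi$ is $\pm1$, so its fourth power is $1$. Since $T$ has rank $5$, Lemma~\ref{weights_lmm} yields
\begin{equation}\label{vertex_e}
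\frac{e\big(H^1(\Gamma_a,\cO)\otimes\ev^*T\big)}{e\big(H^1(\Gamma_a,T_{\Gamma_a}(-P_1-P_2-P_3))\big)}
=-t^{p-1}\sum_{d\ge0}E_d(a)\,t^{-d},
\end{equation}
where $E_d(a)$ is the part of degree $d$ of
$$E(a)=\prod_{i=1}^5\prod_{\chi\in\Phi_a}\Big(1+\frac{x_i}\chi\Big).$$

\begin{lmm}\label{E_lmm}
Modulo $p$ and terms of degree greater than $p$,
$$E(a)=-\frac12\,s_{p-1}+\exp\bigg(\sum_{d=3,5,\ldots,p}B_{p-d}\,u_d\,v_d(a)\bigg).$$
\end{lmm}

\pf Lift the weights $\chi$ to $\Z_p^*$, and work with power series in $c_2,\ldots,c_5$ over $\Q_p$. Since $s_1=0$,
$$\log E(a)=\sum_{d\ge2}(-1)^{d-1}\,\frac{s_d}d\sum_{\chi\in\Phi_a}\chi^{-d}.$$
The terms of degree at most $p$ have coefficients in $\Z_p$. As the series starts in degree $2$, its exponential involves no denominator $p$ in these degrees. We may therefore reduce modulo $p$ and apply Lemma~\ref{weights_lmm}. The term $d=p-1$ is $-\frac12s_{p-1}$, and its product with any other term has degree greater than $p$.
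\QED

For $0<d\le p$, we conclude that $E_d(a)$ is a sum of terms of three kinds:
\begin{enumerate}
\item[(E1)] the term $B_{p-d}\,u_d\,v_d(a)$, if $d\ge3$ is odd,
\item[(E2)] a homogeneous polynomial of degree $d$ in $a$, divisible by $(a_1a_2a_3)^2$,
\item[(E3)] the term $-\frac12s_{p-1}$, if $d=p-1$.
\end{enumerate}

\begin{lmm}\label{sum_lmm}
If $Q$ is a homogeneous polynomial of degree $p-1$ on the plane $a_1+a_2+a_3=0$ over $\F_p$, then
$$\sum_{a\in\bL^\circ}Q(a)=-Q(0,1,-1)-Q(1,0,-1)-Q(1,-1,0)\,.$$
\end{lmm}

\pf In every monomial of degree $p-1$ in $a_1,a_2$, some exponent is less than $p-1$. So the sum of $Q$ over $\F_p^2$ is zero. Since $Q$ is invariant under scaling by $\F_p^*$, its sum over $\bL$ is also zero.
\QED

\subsection{Contributions of the strata}\label{strata_subs}

By \eqref{normal_e} and \eqref{split_e}, the residue of the virtual class is obtained as follows. We multiply \eqref{vertex_e} by
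$$\frac t{a_i}\quad\hbox{for each $P_i\notin S$},\qquad\quad
\sum_{m\ge0}\frac{a_i^{m+1}\psi_i^m}{t^{m+1}}\quad\hbox{for each $P_i$ attached to $C'$},$$
and by $-a_2a_3/(a_1t)$ if $P_2$ is glued to $P_3$. We then take the coefficient of $t^0$ and cap with $[M_k']^{\vir}$. The last step is omitted from the notation below.
\medskip

\noindent{\it Types 3 and 4.} The residues are, respectively,
$$-\sum_{d+m_1+m_2+m_3=p-4}E_d(a)\prod_{i=1}^3a_i^{m_i+1}\psi_i^{m_i}
\qquad\hbox{and}\qquad
\sum_{d+m=p-3}E_d(a)\,a_1^ma_2a_3\,\psi_1^m\,.$$
Only (E1) and (E2) occur for $d>0$. In the second sum, either $d$ or $m$ is positive. So every term is a homogeneous polynomial of degree $p-1$ in $a$ divisible by $a_1a_2a_3$. By Lemma~\ref{sum_lmm}, the sums over $\bL^\circ$ vanish.
\medskip

\noindent{\it Type 2.} The residue is
$$-\sum_{d+m_1+m_2=p-2}\frac{a_1^{m_1+1}a_2^{m_2+1}}{a_3}\,E_d(a)\,\psi_1^{m_1}\psi_2^{m_2}\,.$$
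For $d>0$, each coefficient is a homogeneous polynomial of degree $p-1$ in $a$. By Lemma~\ref{sum_lmm}, the terms (E2) contribute nothing. By the same lemma and \eqref{vd_e},
$$-\sum_{a\in\bL^\circ}\frac{a_1^{m_1+1}a_2^{m_2+1}}{a_3}\,v_d(a)=(-1)^{m_2}.$$
The terms (E1) therefore give the sum over $d$ in $\Theta_2$.

For $d=0$, the coefficient is invariant under scaling, so we may take $a=(y,1-y,-1)$. The polynomial $y^{m_1+1}(1-y)^{m_2+1}$ has degree $p$. Its sum over $\F_p$ is minus its coefficient of $y^{p-1}$. Thus,
$$-\sum_{a\in\bL^\circ}\frac{a_1^{m_1+1}a_2^{m_2+1}}{a_3}
=\sum_{y\in\F_p}y^{m_1+1}(1-y)^{m_2+1}=-(-1)^{m_2}(m_2+1)=-\binom{p-2}{m_2}.$$
These terms add up to $-(\psi_1+\psi_2)^{p-2}$. The total is $\Theta_2$.
\medskip

\noindent{\it Type 1.} The residue is
$$-\sum_{d+m=p}\frac{a_1^{m+1}}{a_2a_3}\,E_d(a)\,\psi^m\,.$$
The terms (E2) again contribute nothing. The polynomial $a_1^{m+1}v_d/(a_2a_3)$ has degree $p-1$ and vanishes at $(0,1,-1)$. By \eqref{vd_e} and symmetry, it equals $1$ at $(1,-1,0)$ and at $(1,0,-1)$. So each term (E1) contributes $2B_{p-d}\,u_d\,\psi^{p-d}$.

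The term $d=0$ and the term (E3) remain. Since $a_1^{p+1}=a_1^2$, together they equal
$$-\frac{a_1^2}{a_2a_3}\Big(\psi^p-\frac12s_{p-1}\psi\Big).$$
Taking $a=(-1,y,1-y)$, we find
$$\sum_{a\in\bL^\circ}\frac{a_1^2}{a_2a_3}=\sum_{y\ne0,1}\Big(\frac1y+\frac1{1-y}\Big)=-2\,.$$
The total is $2\Theta_1$. The proof of Proposition~\ref{ghost_prp} is complete.
\QED

\subsection{The virtual tangent bundle}\label{GRR_subs}

By Propositions \ref{res_prp} and \ref{ghost_prp},
\begin{equation}\label{pole_e}
p\,c_*[M_{g+h}]^{\vir}\equiv c_*\big(\Theta_1\cap[M_1']^{\vir}\big)
+\frac12\,c_*\big(\Theta_2\cap[M_2']^{\vir}\big)\mod p\bar A(Y)\,.
\end{equation}
We now compute $s_{p-1}(T^{\vir})$ on $M_g$, with rational coefficients. In $K$-theory,
$$T^{\vir}=R\pi_*\ev^*T-R\pi_*\omega_\pi^{-1}+\mathcal D\,,$$
where $\mathcal D$ is the push-forward of the smoothing line from the space of nodes, formed on $\M_g$ and pulled back to $M_g$.

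The Grothendieck-Riemann-Roch formula for the universal curve \cite{FP,CG} states that, for a vector bundle $V$ on $M_1'$,
\begin{align*}
\ch(R\pi_*V)\cap[M_g]^{\vir}
&=\pi_*\Big(\ch(V)\,\frac\psi{e^\psi-1}\cap[M_1']^{\vir}\Big)\\
&\quad+\frac12\,j_*\Big(\ch(V)\sum_{m\ge2}\frac{B_m}{m!}\,
\frac{\psi_1^{m-1}+\psi_2^{m-1}}{\psi_1+\psi_2}\cap[M_2']^{\vir}\Big).
\end{align*}
The same theorem for the space of nodes gives
$$\ch(\mathcal D)\cap[M_g]^{\vir}=\frac12\,j_*\Big(\frac{1-e^{-\psi_1-\psi_2}}{\psi_1+\psi_2}\cap[M_2']^{\vir}\Big).$$
We take the parts of degree $p-1$ and multiply by $(p-1)!$.
\begin{enumerate}
\item[(i)] The class $\mathcal D$ contributes $-(\psi_1+\psi_2)^{p-2}$ on $M_2'$.
\item[(ii)] The bundle $\omega_\pi$ is trivial along $M_2'$, and $B_p=0$. So $-R\pi_*\omega_\pi^{-1}$ contributes only on $M_1'$. The $p$th Bernoulli polynomial has the value $-p$ at $-1$, so the contribution is $\psi^p$.
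\item[(iii)] For $V=\ev^*T$ and $1\le d\le p$, the class $\ch_d(V)$ appears on both $M_1'$ and $M_2'$ in the combination
$$\frac{(p-1)!}{d!\,(p-d)!}\,B_{p-d}\,s_d=\binom{p-1}{d-1}B_{p-d}\,\frac{s_d}d\,,$$
with $d\le p-2$ on $M_2'$. The term $d=0$ vanishes since $B_p=0$, and the term $d=1$ since $s_1=0$. The only nonzero term with even $d$ is $-\frac12s_{p-1}\psi$. For odd $d$, the binomial coefficient is $1$ modulo~$p$.
\end{enumerate}
Hence,
$$s_{p-1}(T^{\vir})\cap[M_g]^{\vir}=\pi_*\big(\widetilde\Theta_1\cap[M_1']^{\vir}\big)
+\frac12\,j_*\big(\widetilde\Theta_2\cap[M_2']^{\vir}\big),$$
where $\widetilde\Theta_k$ is a polynomial over $\Z_{(p)}$ in the cotangent and Chern classes, congruent to $\Theta_k$ modulo $p$. Comparing with \eqref{pole_e} and using Lemma~\ref{tame_lmm}, we obtain
$$p\,c_*[M_{g+h}]^{\vir}\equiv c_*\big(s_{p-1}(T^{\vir})\cap[M_g]^{\vir}\big)\mod p\bar A(Y)\,.$$
Theorem~\ref{main_thm} now follows from \eqref{Ahat_e}.
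\QED

\section{$K$-theory}

\subsection{Riemann-Roch}

Let $G_0(Y)$ be the Grothendieck group of coherent sheaves on $Y$, and let $\tau$ be the Riemann-Roch transformation to the rational Chow group.

\begin{lmm}\label{RR_lmm}
Let $p=2h+1$ be admissible, and let $g<h$. There is a class $\kappa_g\in G_0(Y)\otimes\Z_{(p)}$ with
$$\tau(\kappa_g)=c_*\Big(\Td(T^{\vir}+T_B)\cap[M_g]^{\vir}\Big).$$
In the presence of a torus action, the same holds equivariantly, up to any prescribed order.
\end{lmm}

\pf Let $V\in K^0(M_g)$. By the Riemann-Roch theorem for Deligne-Mumford stacks \cite{To}, the class $\tau(c_*(V\otimes\cO^{\vir}))$ is a sum over the components of the inertia stack. On each component, the Chern character of $V$, weighted by the eigenvalues of the automorphism, is capped with a class independent of $V$. For the identity automorphism, the latter class is $\Td(T^{\vir}+T_B)\cap[M_g]^{\vir}$, by the virtual Riemann-Roch formula \cite{RS}. We will choose $V$ so as to remove the other components.

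Let $W$ be a vector bundle on $M_g$ on which all automorphism groups act faithfully. For example, take the push-forward of a high power of a relatively ample line bundle on the universal curve. By Lemma~\ref{aut_lmm}, the orders of all automorphisms divide an integer $n$ prime to $p$. In terms of the $K$-theoretic roots $\ell$ of $W$, define
$$\vartheta=\prod_\ell\frac{1+\ell+\ldots+\ell^{n-1}}n\ \in\ K^0(M_g)\otimes\Z_{(p)}\,.$$
The trace of an automorphism on $\vartheta$ is $1$ for the identity and $0$ otherwise. Let
$$V=1-(1-\vartheta^m)^m.$$
Up to terms of degree at least $m$, the weighted Chern character of $V$ is $1$ on the identity components and $0$ on the others. We take $\kappa_g=c_*(V\otimes\cO^{\vir})$ with $m$ large. All choices can be made equivariantly.
\QED

\subsection{Families}

We prove Theorem~\ref{family_thm}. The hypothesis $p\ge G+2$ means
$$\dim B\le2p-5\,.$$
Let $\Lambda=\ch(K(B)\otimes\Z_{(p)})$.

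Let $\ell$ be a primitive root modulo $p$. The operation $\Psi^\ell$ preserves $\Lambda$ and acts in codimension $d$ by $\ell^d$. The difference $\ell^d-\ell^{d'}$ is a unit of $\Z_{(p)}$ unless $d\equiv d'\bmod p-1$. By the Chinese remainder theorem, the projection onto the codimensions in one residue class modulo $p-1$ is a polynomial in $\Psi^\ell$ over $\Z_{(p)}$. So these projections preserve~$\Lambda$.

Fix $g<h$. By Lemma~\ref{RR_lmm} with $Y=B$, the class $c_*(\Td(T^{\vir})\cap[M_g]^{\vir})$ lies in $\Lambda$. We project it onto the codimensions congruent to $2g-2$. Since $2g-2+2(p-1)>\dim B$, the result is
\begin{equation}\label{proj_e}
N_{g,\beta}+c_*\big(\Td_{p-1}(T^{\vir})\cap[M_g]^{\vir}\big)\ \in\ \Lambda\,.
\end{equation}
By Theorem~\ref{main_thm} and \eqref{Ahat_e}, the class \eqref{proj_e} differs from $N_{g,\beta}+N_{g+h,\beta}$ by a $p$-integral class $\xi$ of codimension $d=2g+p-3$.

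Write $\xi$ as a $\Z_{(p)}$-combination of subvarieties. The Chern character of the same combination of structure sheaves is $\xi$ plus terms of higher codimension. Since $d+p-1>\dim B$, projection shows $\xi\in\Lambda$. Thus,
$$N_{g,\beta}+N_{g+h,\beta}\in\Lambda\,.$$
The sum over $0\le g<h$ includes each genus up to $p-2\ge G$ exactly once.
\QED

\subsection{Torus actions}

We prove Theorem~\ref{torus_thm}. Embed $X$ equivariantly in a projective space. Let $Y$ be the locally closed subset of the Chow variety consisting of the cycles in $X$ of class $\beta$ with connected support. The maps $c$ are proper, and finitely many of their images cover $Y$. By the Borel fixed point theorem, the images of the corresponding spaces $M_g^{\bT}$ cover $Y^{\bT}$. So $Y^{\bT}$ is proper.

The complement of $Y^{\bT}$ has a finite invariant stratification in which every stratum carries a nowhere vanishing eigenfunction of nonzero weight. Let $w_1,\ldots,w_n$ be these weights. By excision, $\prod_iw_i$ annihilates the equivariant Chow group of $Y-Y^{\bT}$, and $\prod_i(e^{w_i}-1)$ annihilates its equivariant Grothendieck group.

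Let $p$ be an admissible prime which divides none of the $w_i$ in the character lattice. Only finitely many primes are excluded. The $w_i$ are units of $R_p$, so integration by localization takes $p$-integral equivariant classes on $Y$ into~$R_p$.

Since $\bT$ fixes the $5$-form, Theorem~\ref{main_thm} applies to the finite-dimensional approximations of the Borel construction of $X$. For $g<h$, we obtain
\begin{equation}\label{loc_e}
F_g\in R_p\,,\qquad\quad F_{g+h}-\int_{[M_g]^{\vir}}\Td_{p-1}(T^{\vir})\ \in\ R_p\,.
\end{equation}

Let $\cS_m$ be the set of series $\varphi=\varphi_m+\varphi_{m+1}+\ldots$, with $\varphi_i\in\Q(\epsilon_1,\ldots,\epsilon_r)$ homogeneous of degree $i$, such that
$$\varphi_m,\ldots,\varphi_{m+p-2}\in R_p\qquad\hbox{and}\qquad p\,\varphi_{m+p-1}+D\varphi_m\in pR_p\,.$$
The set $\cS_m$ is a $\Z_{(p)}$-module containing $\cS_{m+1}$. Since $D$ is a derivation, $\cS_m\cS_{m'}\subset\cS_{m+m'}$. For a character $w$, we have $Dw\equiv w^p\bmod p$. Wilson's theorem and the von Staudt-Clausen theorem then give
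$$e^w-1\in\cS_1\,,\qquad\quad\frac1{e^{w_i}-1}\in\cS_{-1}\,.$$

Let $\kappa_g$ be the equivariant class of Lemma~\ref{RR_lmm}. Its Euler characteristic, defined by localization, has the form
$$\varphi=\frac{\nu}{\prod_{i=1}^n(e^{w_i}-1)}\,,\qquad\quad
\nu\in\Z_{(p)}[e^{\pm\epsilon_1},\ldots,e^{\pm\epsilon_r}]\,.$$
By the lemma, the expansion of $\varphi$ has no terms of degree less than $2g-2$, and
$$\varphi_{2g-2}=F_g\,,\qquad\quad\varphi_{2g-2+p-1}=\int_{[M_g]^{\vir}}\Td_{p-1}(T^{\vir})\,.$$
The numerator $\nu$ is a power series over $\Z_{(p)}$ in the variables $e^{\epsilon_i}-1$, of order at least $2g-2+n$. Hence $\nu\in\cS_{2g-2+n}$ and $\varphi\in\cS_{2g-2}$. Thus,
$$p\int_{[M_g]^{\vir}}\Td_{p-1}(T^{\vir})\equiv-DF_g\mod pR_p\,.$$
Together with \eqref{loc_e}, this proves \eqref{kummer_e}.
\QED

\end{document}
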